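\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\oa}{\mathfrak o}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\C}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\U}{{\rm U}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\hf}{\tfrac12}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{\Large\bf Weight bases for highest weight representations\\
of even orthogonal Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weight bases of Gelfand--Tsetlin type are constructed for
infinite-dimensional irreducible highest weight representations of $\oa(2n)$,
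together with explicit matrix elements of all Chevalley generators.
The construction applies to every complex highest weight whose restriction
to $\oa(2n-2)$ is dominant, and to every unitary highest weight module of
$\so(2n-2,2)$ and $\so^*(2n)$. If the outer coordinate of the weight is not in
$\frac12\ZZ$, the dominance condition is also necessary for the existence of
a basis consistent with the chain $\oa(2)\subset\oa(4)\subset\dots\subset\oa(2n)$.
\end{abstract}

\section{Introduction}

The bases of Gelfand and Tsetlin \cite{GT1,GT2} realize the finite-dimensional
irreducible representations of $\gl(N)$ and $\oa(N)$ by explicit matrices.
For $\oa(N)$ these bases do not diagonalize a Cartan subalgebra.
Weight bases for the series $C$, $D$ and $B$ were found by Molev
\cite{MC,MD,MB}; see also \cite{Mbook}. His basis for $\oa(2n)$ is
\emph{consistent} with the chain
\begin{equation}\label{chain}
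\g_1\subset\g_2\subset\dots\subset\g_n,\qquad \g_k=\oa(2k),
\end{equation}
that is, for each $k$ it is a union of bases of irreducible $\g_k$-submodules.
It comes from the action of Olshanski's twisted Yangian $\Y^+(2)$ on the
multiplicity spaces.

For $\gl(N)$ the Gelfand--Tsetlin formulas have been extended to many
infinite-dimensional modules: to unitary representations of $\mathfrak u(p,q)$
in \cite{GG,Mu}, and to the relation modules in \cite{FRZ}. Extensions of the
original formulas for $\oa(N)$, which use the reductions
$\oa(k)\downarrow\oa(k-1)$, are given in \cite{Maz,D}. Tableau bases of bounded
$\mathfrak{sp}(2n)$-modules are given in \cite{FGRZ}.

Here we extend the main theorem of \cite{MD} to infinite-dimensional modules.
Let $L(x)$ be the irreducible highest weight $\g_n$-module whose highest weight,
shifted by the half-sum of the positive roots, is $x\in\C^n$.
Theorem~\ref{thm:main} gives a weight basis of $L(x)$ consistent with
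\eqref{chain}, and the matrix elements of all Chevalley generators, in two cases:
\begin{itemize}
\item[(a)] $x_j\pm x_i\notin\ZZ_{\le0}$ for $1\le i<j\le n-1$, while $x_n$ is arbitrary;
\item[(b)] $L(x)$ is unitarizable for $\so^*(2n)$.
\end{itemize}
Case (a) contains the finite-dimensional modules, a module with each regular
central character, and all irreducible highest weight Harish-Chandra modules of
$\so(2n-2,2)$. Hence all unitary highest weight modules of the three real forms
$\so(2n)$, $\so(2n-2,2)$ and $\so^*(2n)$ are covered. In case (b) the
$\g_k$-constituents may have singular central characters. The denominators in
the formulas of \cite{MD} then vanish, and we use patterns with shorter rows.

Some condition on $x$ is needed. By Theorem~\ref{thm:conv}, if
$x_n\notin\frac12\ZZ$ or $x_n-x_{n-1}\notin\ZZ_{>0}$, then $L(x)$ has a basis
consistent with \eqref{chain} if and only if (a) holds. For the remaining
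weights we do not obtain a complete classification; see the Remark in
Section~\ref{sec:conv}.

We check the defining relations directly, with the help of operators which
shift one parameter of a multiplicity space. Their form is suggested by
Sklyanin's Bethe ansatz for the reflection equation \cite{S}, and the short
rows are suggested by Howe duality. Irreducibility is then deduced from
Molev's results on $\Y^+(2)$ in \cite{MY,MD}.

\section{Notations and preliminary results}\label{sec:npr}

The Lie algebra $\g_n$ is spanned by the elements $F_{ij}=E_{ij}-E_{-j,-i}$ with
$i,j\in\{\pm1,\dots,\pm n\}$. Its Chevalley generators are
\[
e_1=F_{2,-1},\quad f_1=F_{-1,2},\qquad
e_k=F_{k,k-1},\quad f_k=F_{k-1,k}\quad(2\le k\le n).
\]
The highest vector $\xi$ of $L(x)$ satisfies $e_k\xi=0$ and
$F_{ii}\xi=(x_i-i+1)\xi$. The conventions of \cite{MD} are obtained by the
substitution $i\mapsto-i$. All highest weights are written in the shifted
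coordinates. We put $x_{-i}=-x_i$ and $x'=(x_1,\dots,x_{n-1})$. We denote by
$\delta_i$ the unit vectors, with $\delta_{-i}=-\delta_i$. Inequalities, minima
and maxima are used only for numbers whose difference is an integer.
Call $x$ \emph{dominant} if $x_j\pm x_i\notin\ZZ_{\le0}$ for all $0<i<j$, and
\emph{increasing} if $x_{i+1}-x_i\in\ZZ_{>0}$ for all $i>0$.

Let $V$ be a highest weight module with highest weight $x$. Let $V^+_y$ be its
space of $\g_{n-1}$-highest vectors of weight $y\in x'+\ZZ^{n-1}$. Attach to
$(x,y)$ the collection $a$ of numbers
\begin{equation}\label{par}
a_n=x_n,\qquad a_i=\min\{x_i,y_i\}\quad(0<|i|<n),
\end{equation}
and write $|a|$ for their sum. If $p$ is the extremal projection for $\g_{n-1}$,
the operators
\[
z_i^{\mp}=c_i(y)\,pF_{i,\pm n}:V^+_y\to V^+_{y+\delta_i},\qquad
c_i(y)=\prod_{i<l<n,\ l\ne-i}(y_i-y_l),
\]
are given by elements of $\U(\g_n)$. Define $\xi_y$ by applying to $\xi$ the
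operators $(z_i^-)^{y_i-x_i}$ for all $i$ with $y_i>x_i$. Its $F_{nn}$-weight is
$|a|-n+1$, and
\begin{equation}\label{raise}
z_i^+\xi_y=\pm\prod_{l\ne i}(a_i+a_l)\,\xi_{y+\delta_i}\qquad\text{if }y_i<x_i.
\end{equation}
The algebra $\Y^+(2)$ acts through the centralizer of $\g_{n-1}$ in $\U(\g_n)$,
and $\xi_y$ is a highest vector for it, of highest weight
\begin{equation}\label{hw}
\bigl(1+\hf u^{-1}\bigr)^{-1}\prod_l\bigl(1-(a_l-\hf)u^{-1}\bigr).
\end{equation}
For finite-dimensional $V$ these facts are in \cite[Section~2, Proposition~3.1
and the proof of Theorem~3.2]{MD}. For fixed $y-x'$ they are polynomial
identities in $x$, so they hold for every $V$.

Given a collection $a$ of $2r+1$ numbers, remove a pair whose sum is the least
possible positive integer, and repeat this as long as possible. Let
$d_1,\dots,d_q$ be the sums obtained, and set
\[
D_a(\tau)=(1-\tau)^{-r}(1-\tau^{d_1})\cdots(1-\tau^{d_q}).
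\]
By \cite[Proposition~5.2]{MY}, the irreducible $\Y^+(2)$-module with highest
weight \eqref{hw} is a tensor product of $r$ irreducible highest weight
$\gl(2)$-modules and a one-dimensional module. Exactly $q$ of the $r$ factors
are finite-dimensional, of dimensions $d_1,\dots,d_q$. So its graded dimension
is $D_a(\tau)$. Adding a pair with sum $1$ to $a$ does not change $D_a$.

\begin{lem}\label{lem:bound}
Suppose that $L(x)$ is completely reducible over $\g_{n-1}$ and that $L(x)^+_y$
contains a nonzero vector of $F_{nn}$-weight $|a|-n+1$. Then the multiplicity of
the weight $|a|-n+1-2N$ in $L(x)^+_y$ is at least the coefficient of $\tau^N$
in $D_a(\tau)$.
\end{lem}

\begin{proof}
Let $\mathfrak n$ be the span of the negative root vectors of $\g_{n-1}$. The
$\Y^+(2)$-module $L(x)^+_y$ is isomorphic to the weight $y$ part of
$L(x)/\mathfrak nL(x)$. For the Verma module, the corresponding quotient has a
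basis of monomials in the $F_{in}$. In weight $y$ its largest $F_{nn}$-weight is
$|a|-n+1$, attained by a single monomial. The eigenvalue of $\Y^+(2)$ on this
monomial is polynomial in $x$, so it is \eqref{hw}. Thus $L(x)^+_y$ has an
irreducible subquotient with this highest weight.
\end{proof}

Next we recall the classification \cite{EHW,J} for $\so^*(2n)$; see also
\cite{PPST}. The compact roots are those of the $F_{ij}$ with $i,j>0$. Let $L(x)$
be unitarizable. Then $x$ is increasing. Put $z=x_{n-1}+x_n$, and let $q$ be
maximal such that $x_{n-q},\dots,x_{n-1}$ are consecutive, that is, increase by
steps of $1$. If $z\in\ZZ$, then either $z\le q$, or $x_n=x_{n-1}+1$ and $z$ is
odd with $z\le2q-1$. If $z\notin\ZZ$, then $x$ is dominant. It therefore suffices
to treat the following weights:
\begin{itemize}
\item[(A)] $x'$ is dominant;
\item[(B)] $x$ is increasing, $z\in\ZZ$, and one of the following holds:

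(B1) $z\le0$;

(B2) $x_n\in\ZZ_{\ge0}$ and $0,1,\dots,x_n$ all occur among $x_1,\dots,x_n$;

(B3) $0<z<n$ and $x_{n-z},\dots,x_{n-1}$ are consecutive.
\end{itemize}
A weight satisfying several of these conditions is assigned to the first of them.

We now introduce the shift operators. A \emph{layer} is a collection $a$ of
$2r+1$ complex numbers, called its parameters. A \emph{move with node} $w$
changes one parameter. An \emph{outward} move replaces $\hf-w$ by $-\hf-w$, and an
\emph{inward} move replaces $w-\hf$ by $w+\hf$. For example, $y\mapsto y+\delta_i$
is a move with node $y_i+\hf$ in the layer \eqref{par}; it is outward when
$y_i\ge x_i$.

Let $\cP$ be the polynomial algebra in the $r$ coefficients of an even polynomial
$B(u)$ of degree $2r-2$. If $r=0$, we take $B$ to be one variable and set $B=0$
at the end. For $U=(u_1,\dots,u_N)$ put $B_U=B(u_1)\cdots B(u_N)$ and
\[
\Psi_U(v)=\frac1{2v-1}\prod_{\alpha\in a}(v+\alpha-\hf)
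\prod_{j=1}^N\theta_{u_j}(v)\,\theta_{-u_j}(v),\qquad
\theta_w(v)=\frac{v-w-1}{v-w}.
\]
Define an element of the field of fractions of $\cP$ by
\begin{equation}\label{X}
X(u)B_U=B_U\sum_{v\in\{u,\pm u_1,\dots,\pm u_N\}}
\Res_v\frac{\Psi_U(v)}{(v-u)B(v)}.
\end{equation}
For a move with node $w$ let $Z^-$ be multiplication by $1$ if the move is outward
and by $B(w)$ if it is inward. Set
\[
Z^+=Z^-X(w),\qquad S(u)=(2u-1)B(u)X(u),
\]
where $X$ refers to the layer before the move.

These are linear operators on $\cP$. Indeed, $Z^+B_U$ and $S(u)B_U$ are symmetric
rational functions of $u_1^2,\dots,u_N^2$. Their possible poles lie where two of
the points in \eqref{X} meet, and they cancel, since the sum is a contour
integral. The terms $v=\pm u_j$ grow at most as $u_j^{2r-1}$ and their sum is
even, so the degree in $u_j$ is at most $2r-2$.

The operator $Z^+$ is polynomial in the parameters, which defines it also for
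$w=\hf$. If an inward move raises $\alpha$, then
$Z^+1=\prod(\alpha+\alpha')$, the product over the other parameters $\alpha'$.
On elements of degree $N$,
\begin{equation}\label{Slead}
S(u)=u^{2r+1}+(h-\hf)u^{2r}+\cdots,\qquad h=|a|-r-2N.
\end{equation}
The operator $Z^\pm$ changes $h$ by $\pm1$. In proving identities we may vary the
parameters, and so assume that the nodes are not $0$ or $\pm\hf$.

\begin{lem}\label{lem:ex}
{\rm(i)} For a move with node $w$ we have
\[
X(u)Z^-=Z^-\Bigl(X(u)-\frac{X(u)-X(w)}{u-w}\Bigr),
\]
where $X(u)$ on the left refers to the new layer.

{\rm(ii)} If two moves with nodes $w$ and $w'$ can be made in either order with the
same result, then the products $Z^-Z^-$ and $Z^+Z^+$ do not depend on the order.
\end{lem}

\begin{proof}
For both types of move, passing to the new layer and applying $Z^-$ multiplies
$\Psi_U$ by $\theta_w$. So (i) follows from
\[
\frac{\theta_w(v)}{v-u}=\frac1{v-u}-\frac1{u-w}\Bigl(\frac1{v-u}-\frac1{v-w}\Bigr).
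\]
The layer and the function $\Psi_U$ determine $B_U$. Hence $\Pi=Z^-Z^-$ does not
depend on the order.

For $Z^+Z^+$ we may assume that $w,w'$ are generic, or generic subject to
$w'=\pm w$. Applying \eqref{X} twice gives
\[
Z^+_{w'}Z^+_wB_U=\Pi B_U\sum\Res_v\Res_{v'}
\frac{\Psi_U(v)\Psi_U(v')\,\theta_w(v')}
{(v-w)(v'-w')\,\theta_v(v')\theta_{-v}(v')\,B(v)B(v')}.
\]
Here both $v$ and $v'$ can be taken over $\{w,w',\pm u_1,\dots,\pm u_N\}$. Subtract
the same expression with $w$ and $w'$ interchanged. The integrand becomes
\[
\frac{\Psi_U(v)\Psi_U(v')}{B(v)B(v')}\cdot
\frac{(w'-w)(v^2-v'^2)}{(v+v'-1)(v-w)(v-w')(v'-w)(v'-w')}.
\]
It is antisymmetric in $v,v'$, and the line $v+v'=1$ avoids the points in
question. So the sum of the residues is zero.
\end{proof}

\section{Construction of the basis}

Mark $r$ parameters $b_1,\dots,b_r$ of a layer $a$. The $j$th \emph{string} is the
set of all $\gamma_j\in b_j-\hf-\ZZ_{\ge0}$ such that $\gamma_j+\alpha>0$ for every
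unmarked $\alpha$ with $b_j+\alpha\in\ZZ_{>0}$. If it has finite length $d_j$, we
choose an unmarked $\alpha$ with $b_j+\alpha=d_j$ and call it the \emph{end} of the
string. The marked layer is \emph{regular} if:
\begin{itemize}
\item its strings are pairwise disjoint;
\item whenever the sum of two parameters is a positive integer $d$, one of them is
the mark or the end of a string of length at most $d$.
\end{itemize}
Let $\cG(a)$ be the product of the strings. Let $W(a)$ have the basis
$\zeta_\gamma$, $\gamma\in\cG(a)$, and put $\zeta_\gamma=0$ for other $\gamma$. The
\emph{level} of $\zeta_\gamma$ is $\sum_j(b_j-\hf-\gamma_j)$, and $\zeta^0$ is the
basis vector of level $0$. The second condition says that the marks and ends form
the pairs in the definition of $D_a$. So $W(a)$ has graded dimension $D_a(\tau)$.

A move between two regular layers is \emph{regular} if it respects the marks and no
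sum of two parameters passes between $0$ and $1$. For such a move, with node $w$, put
\[
Q(u)=\prod_{b\ \rm marked}(u-b-\hf)\prod_{\alpha\ \rm unmarked}(u+\alpha-\hf),
\qquad \Delta_j(\gamma)=\prod_{l\ne j}(\gamma_j-\gamma_l),
\]
where the moving parameter is omitted from $Q$. Set
\begin{equation}\label{B}
B(u)\zeta_\gamma=\sum_{j=1}^r\frac{\prod_{l\ne j}(u^2-\gamma_l^2)}{\Delta_j(\gamma)}\,
\zeta_{\gamma-\delta_j}.
\end{equation}
We define maps $Z^\pm$ from $W(a)$ to the space of the new layer. If a marked
parameter increases or an unmarked one decreases, then
\begin{equation}\label{Z1}
Z^-\zeta_\gamma=\zeta_\gamma,\qquad
Z^+\zeta_\gamma=\sum_{j=1}^r\frac{Q(\gamma_j+1)}{\Delta_j(\gamma)}\,\zeta_{\gamma+\delta_j}.
\end{equation}
Otherwise $Z^-\zeta_\gamma=B(w)\zeta_\gamma$ and
\begin{equation}\label{Z2}
Z^+\zeta_\gamma=Q(w)\prod_{l=1}^r\frac{w+\gamma_l}{w-\gamma_l-1}\,\zeta_\gamma
+\sum_{j:\ \gamma_j<b_j-1/2}
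\frac{(w+\gamma_j)\,Q(\gamma_j+1)}{(\gamma_j+1-w)\,\Delta_j(\gamma)}\,
B(w)\zeta_{\gamma+\delta_j}.
\end{equation}
One first expands $B(w)$ by \eqref{B} and then discards the symbols which are not
basis vectors for the new layer. The residues at $w=\gamma_j+1$ cancel, so each
coefficient in \eqref{Z2} is a polynomial in $w$, and it is evaluated as such.

\begin{lem}\label{lem:phi}
For regular layers there are degree-preserving linear maps $\varphi:\cP\to W(a)$,
with $\varphi(1)\ne0$ and $\varphi B(u)=B(u)\varphi$, having the following properties.

{\rm(i)} $\varphi Z^\pm=Z^\pm\varphi$ for every regular move.

{\rm(ii)} If $a$ contains a pair $\alpha,1-\alpha$, then $\varphi S(u)$ is divisible
by $u^2-(\alpha-\hf)^2$. Moreover, $\varphi Z^\pm=0$ for an inward move which creates
this pair. If $a$ contains $1,0,0$, then $\varphi S(u)$ is divisible by
$(u^2-\frac14)(2u-1)$.
\end{lem}

\begin{proof}
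Let $\Gamma^*(v)$ be the leading Laurent coefficient of the gamma function at $v$.
Thus $\Gamma^*(v+1)=v\,\Gamma^*(v)$ for $v\ne0$. We shall see that one can take
\[
\varphi(B_U)=\prod_{j<l}\Gamma^*(b_j+b_l)^{-1}\,B(u_1)\cdots B(u_N)\,\zeta^0.
\]
Attach each unmarked $\alpha$ to the mark $b_j$ for which $b_j+\alpha$ is the least
positive integer, if there is one. Add a generic small $\varepsilon_j$ to $b_j$,
subtract it from the parameters attached to $b_j$, and perturb the remaining
parameters generically. Since the strings are disjoint, their lengths do not
change, either before or after the move. The coefficients in \eqref{B}--\eqref{Z2}
are regular at $\varepsilon=0$. So is the ratio of the two normalizing factors,
because the move is regular. Hence it suffices to prove (i), and the commutativity
of the operators \eqref{B}, for the perturbed layers.

For arbitrary $\gamma_j\in b_j-\hf-\ZZ_{\ge0}$ let $U$ consist of the numbers
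$\gamma_j+1,\gamma_j+2,\dots,b_j-\hf$ for all $j$, and put
\[
\eta_\gamma=B_U\prod_{j<l}\Gamma(\gamma_j+\gamma_l+1).
\]
Interpolating $B(u)$ at the points $u^2=\gamma_j^2$, we find that multiplication by
$B(u)$ acts on the $\eta_\gamma$ by \eqref{B}. So they span $\cP$, and a count of
degrees shows that they form a basis. The product defining $\Psi_U$ telescopes:
\[
\Psi_U(v)=\frac{1}{2v-1}\prod_{b\ \rm marked}(v-b-\hf)
\prod_{\alpha\ \rm unmarked}(v+\alpha-\hf)\prod_{l=1}^r\frac{v+\gamma_l}{v-\gamma_l-1}.
\]
Substituting this into \eqref{X} gives \eqref{Z1} and \eqref{Z2} for the $\eta_\gamma$.

The span of the $\eta_\gamma$ with $\gamma\notin\cG(a)$ is mapped into the
corresponding span for the new layer. Indeed, if $\alpha$ is attached to $b_j$ and
does not move, then $\gamma_j$ passes from $-\alpha-\hf$ to $-\alpha+\hf$ only with
the factor $Q(\gamma_j+1)=0$. If $\alpha$ increases, a term entering the new string
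from below contains a vanishing factor $w+\gamma_j$ or $w+\gamma_j+1$. If $\alpha$
decreases, there is no such term. Thus $\eta_\gamma\mapsto\zeta_\gamma$ is the
required map, and (i) follows.

In (ii), regularity gives a one-point string $\{\gamma_j\}$ with
$\gamma_j^2=(\alpha-\hf)^2$. So the operator \eqref{B} is divisible by
$u^2-\gamma_j^2$. All terms of $S(u)B_U$ and of $Z^+B_U$ contain $B(u)$ or $B(w)$,
except the term $v=u$ of \eqref{X}. That term contains the product over the
parameters, which has the required zeros.
\end{proof}

We now define the patterns. For $k=1,\dots,n$ we specify a set $\cR_k$ of \emph{rows},
where $\cR_n$ has one element. Each row $y\in\cR_k$ determines a $\g_k$-weight
$\hat y$. For $k\ge2$ a pair of rows from $\cR_k$ and $\cR_{k-1}$ determines a layer
with $2r_k+1$ parameters, the $k$th layer. The first layer has the single parameter
$y_1$, where $y\in\cR_1$. Certain sums of two parameters are \emph{distinguished}, and
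two rows are \emph{adjacent} if all these sums are positive. We also specify even
rational functions $\rho_k(u)$. Unless stated otherwise, $\hat y=y$ and $\rho_k=1$.
When $x$ is paired with a row of $\cR_{k-1}$, it denotes any row of $\cR_k$.

\medskip\noindent
{\it Case} (A). Put $\cR_n=\{x\}$. For $k<n$ let $\cR_k$ consist of the dominant
elements of $(x_1,\dots,x_k)+\ZZ^k$. The layers are given by \eqref{par}, with $k$ in
place of $n$. The sum $a_i+a_j$, $i\ne j$, is distinguished if $x_i+x_j\in\ZZ_{>0}$.
The marks are chosen separately for each pair of cosets $\pm C\in\C/\ZZ$.

If $C\ne-C$, name the cosets so that $x_k\notin-C$, and mark all parameters in $-C$.

If $C=-C$, let $\sigma_1<\dots<\sigma_m$ be the absolute values of those
$x_1,\dots,x_{k-1}$ which lie in $C$, and assume $m\ge1$. Order the parameters in $C$
by size, and mark:
\begin{itemize}
\item[(1)] the $m$ largest, if $x_k\in C$ and $x_k>\sigma_m$;
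\item[(2)] the $m+1$ largest except the $(m-l)$th, if $x_k\in C$ and
$-\sigma_1<x_k\le\sigma_m$, where $l$ is the number of $\sigma_j<x_k$;
\item[(3)] the $m-1$ largest and the smallest, otherwise.
\end{itemize}

\noindent
{\it Case} (B). An \emph{ordinary} row in $\cR_k$, $k<n$, is an increasing sequence of
$k$ elements of $x_n+\ZZ$ with $y_{k-1}+y_k\le-2$; the inequality is omitted for $k=1$.
In (B1) we put $\cR_n=\{x\}$ and take all other rows to be ordinary.

In (B2) let $s=n-1-x_n$, and let $\cR_n$ consist of $(x_1,\dots,x_s)$. For $s<k<n$ let
$\cR_k$ consist of the increasing sequences of $s$ negative integers. For $k>s$ set
\[
\hat y=(y_1,\dots,y_s,0,1,\dots,k-s-1),\qquad\rho_k(u)=(u^2-\tfrac14)^{-1}.
\]
For $k\le s$ the rows are ordinary.

For (B3) let $\cR(M,\ell,s)$ consist of the increasing sequences $(y_1,\dots,y_s)$ in
$M+\ZZ$ such that
\[
y_{s-1}\le-M-1,\qquad y_s\le M-\ell,\qquad\text{and}\quad y_s\ge-M\ \text{ if }\ell=0.
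\]
If $\ell\ge1$, set
\[
\hat y=\bigl(y_1,\dots,y_{s-1},\min\{y_s,-M\},-M+1,\dots,-M+\ell-1,\min\{-y_s,M\}\bigr).
\]
For $s=0$ this means $(-M+1,\dots,-M+\ell-1,M)$. If $\ell=0$, set
$\hat y=(y_1,\dots,y_{s-1},-y_s)$ and take $\rho(u)=u^2-(M+\hf)^2$. Let $\cR_n$ consist
of $(x_1,\dots,x_{n-z-1})$, viewed as an element of $\cR(x_n,z+1,n-z-1)$. Put
\[
\cR_{n-j}=\cR(x_n-j,\ z+1-2j,\ n-z-1+j)\qquad\text{for }0<2j\le z+1,
\]
and take the remaining rows to be ordinary. In all these sets $\ell\le2M$, and $M>0$
because (B2) is excluded.

In all three cases the top row has the given highest weight as its $\g_n$-weight.
If $y\in\cR_{k-1}$ is ordinary, the layer is \eqref{par} for the pair $(\hat x,y)$.
Otherwise, if $x$ has $s$ entries, it consists of the numbers $\min\{x_i,y_i\}$,
$0<|i|\le s$, and one more parameter. This parameter is $0$ in (B2) and $y_{s+1}$
in (B3). So every layer of index $k\ge2$ has parameters $a_{\pm1},\dots,a_{\pm r}$ and
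one further parameter, which we call $a_{r+1}$. We mark $a_{-1},\dots,a_{-r}$. The
distinguished sums are $a_{-i}+a_j$ and $a_{-i}+a_{-j}$ for $0<i<j$.

\medskip
A \emph{pattern} $\Lambda$ consists of rows $y^{(k)}\in\cR_k$, $1\le k\le n$, with
successive rows adjacent, and of an element $\gamma^{(k)}\in\cG(a)$ for the $k$th layer
$a$, $2\le k\le n$. Let $\zeta_\Lambda$ be the tensor product of the vectors
$\zeta_{\gamma^{(k)}}$. We say that a layer \emph{blocks} a move if the move turns a
distinguished sum from $1$ into $0$.

\begin{prop}\label{prop:rows}
{\rm(i)} Let $k<n$. The entries of a row $y\in\cR_k$ have distinct squares. An integral
difference $y_i-y_j$, $i\ne\pm j$, has the same sign for all rows. The passage from $y$
to $y+\delta_i$ is a move with node $w_i=y_i+\hf$ in both neighbouring layers. If
$y_i+1$ also occurs as an $i$th entry in $\cR_k$, then $\rho_k(w_i)\ne0,\infty$. If the
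rows have $s$ entries, then $\deg\rho_k+2r_k+2r_{k+1}=4s-2$.

{\rm(ii)} Only distinguished sums can be positive integers. The layer of two adjacent
rows is regular.

{\rm(iii)} Suppose that $y\in\cR_k$ is adjacent to given rows above and below it, while
$y+\delta_i$ is not such a row. Then at least one of three events occurs: the upper layer
blocks the move, the lower layer blocks it, or $\rho_k(w_i)=0$. At least two occur if two
entries of $y+\delta_i$ have equal squares, or if $w_i$ is a pole of $\rho_k$. If $y$ has
entries $0$ and $\pm1$, then both layers contain $1,0,0$.

{\rm(iv)} The map $y\mapsto\hat y$ is injective. For adjacent $x,y$ the parameters
\eqref{par} of $(\hat x,\hat y)$ are those of the layer together with some pairs with
sum $1$. Every $x$ is adjacent to a row $y$ with $\hat y=\hat x'$.
\end{prop}

\begin{proof}
Part (i) is read off from the definitions.

Consider case (A). Part (iv) is clear, and the first claim of (ii) follows from
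$a_i\le x_i$. If $C\ne-C$, adjacency says that the intervals between $x_i$ and $y_i$,
for $x_i\in C$, are disjoint and that those with $x_i<x_k$ lie below $x_k$. The negatives
of the strings lie in the different gaps above these intervals. Every positive integral
sum is the sum of a mark and an unmarked parameter, so regularity holds for these cosets.

If $C=-C$, the parameters in $C$ other than $x_k$ are $\beta,-v_1$, with
$|\beta|\le v_1$, and $u_j,-v_j$ for $2\le j\le m$. Adjacency gives
$v_1<u_2\le v_2<\dots<u_m\le v_m$. The strings fill the open intervals $(v_j,u_{j+1})$,
$j<m$, and one more interval, as follows.
\begin{itemize}
\item In (1) the additional interval is $(v_m,x_k)$.
\item In (2) with $l\ge1$, replace $u_{l+1}$ by $\min\{u_{l+1},x_k\}$; the additional
interval is $(-\max\{u_{l+1},x_k\},\beta)$. For $l=0$ it is
$(-\max\{\beta,x_k\},\min\{\beta,x_k\})$.
\item In (3) the additional string is infinite and lies below $-v_m$. If $x_k\in C$ and
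$\sigma_l\le-x_k<\sigma_{l+1}$, replace $v_l$ by $\max\{v_l,-x_k\}$.
\end{itemize}
These strings are disjoint. A positive sum of two parameters is either the length of the
additional string, or is at least the length of a string $(v_j,u_{j+1})$ to which one of
them belongs. This proves (ii).

If $y+\delta_i$ is not dominant, then $y_j-y_i=1$ for a positive root. In both layers the
distinguished sum $a_j+a_{-i}$ is at most $y_j-y_i$. So it equals $1$, and both layers
block the move. Applying this to $y_i=0$ and to $-i$ gives the last claim of (iii).

Consider case (B). In every layer $a_1,\dots,a_r$ increase and $a_r+a_{r+1}\le0$. This
gives the first claim of (ii) and shows that adjacency is equivalent to
\begin{equation}\label{adj}
-a_{-i}<a_{i+1},\qquad i=1,\dots,r.
\end{equation}
The strings are $-a_{i+1}<\gamma_i<a_{-i}$, of lengths $d_i=a_{-i}+a_{i+1}$, and they are
disjoint. For $i<j$ we have $a_{-i}+a_j\ge d_i$ and $a_{-i}+a_{-j}\ge d_j$. So the layer
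is regular.

For (iii) we inspect the inequalities defining $\cR_k$.
\begin{itemize}
\item If two neighbouring entries of $y$ become equal, then \eqref{adj} fails in both
layers. The exception is the last two entries of a row with $\ell=0$; there the upper
layer blocks the move and $\rho_k(w_i)=0$.
\item The bound $y_{k-1}+y_k\le-2$ follows from \eqref{adj} for the upper layer.
\item The bound $y_s\le-1$ in (B2) follows from \eqref{adj} for either layer.
\item For $\ell\ge1$ the two bounds defining $\cR(M,\ell,s)$ follow from \eqref{adj} for
the lower layer. For $\ell\ge2$ this uses the bounds on the next row, and for $\ell=1$
it uses that $\hat y$ must be increasing.
\item For $\ell=0$ the bounds correspond to the zeros of $\rho_k$.
\end{itemize}
The only other way to obtain equal squares is from $\ell=0$, $y_{s-1}=-M-1$, $y_s=M$.
Then $\rho_k(w_i)=0$, and two entries of $\hat y$ become equal, so the lower layer blocks
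the move. The entries $0$ and $\pm1$ never occur together.

It remains to check (iv) when $y$ is not ordinary. In (B2) the additional pairs are
$(-j,j+1)$ for $0\le j\le k-s-2$, and $y=x$ gives $\hat y=\hat x'$. In (B3) let
$x\in\cR(M,\ell,s)$, and put $m=\min\{-x_s,-y_s\}$; recall that $-y_s\ge M$. The first
$s-1$ entries contribute equally to both collections. The other parameters of
$(\hat x,\hat y)$ are
\[
\min\{x_s,y_s\},\qquad\{\max\{m,M\},\min\{-x_s,M\}\}=\{m,M\},\qquad y_{s+1},\qquad-M+1,
\]
and the pairs $(M-j,-M+j+1)$ for $1\le j\le\ell-2$. If $s=0$, omit $\min\{x_s,y_s\}$
and $m$. Finally, $\hat y=\hat x'$ holds for
$y=(x_1,\dots,x_{s-1},\min\{x_s,-M\},M-\ell+1)$.
\end{proof}

\section{Matrix element formulas}

For a pattern $\Lambda$ and $k<n$ write $y=y^{(k)}$. Let $I_k(\Lambda)$ be the set of
indices $i$, of either sign, such that $y+\delta_i$ lies in $\cR_k$ and is adjacent to
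the neighbouring rows. For such $i$ the moves in both neighbouring layers are regular.
Denote by $Z_i^\pm$ the corresponding maps \eqref{Z1}, \eqref{Z2}, with node
$w_i=y_i+\hf$. Put
\[
\kappa_i(y)=\prod_{l>0,\ l\ne|i|}\frac1{y_i^2-y_l^2}\quad(i>0),\qquad
\kappa_i(y)=\rho_k(w_i)\prod_{l>0,\ l\ne|i|}\frac1{y_i^2-y_l^2}\quad(i<0).
\]

\begin{thm}\label{thm:main}
Let $x$ satisfy {\rm(A)} or {\rm(B)}. Then $L(x)$ has a basis $\{\zeta_\Lambda\}$,
parametrized by the patterns, in which $\g_n$ acts by
\begin{align}
F_{kk}\,\zeta_\Lambda&=\Bigl(\sum_{\alpha\ \rm unmarked}\alpha-\sum_jb_j
+2\sum_j\gamma^{(k)}_j\Bigr)\zeta_\Lambda,\label{Fkk}\\
f_{k+1}\,\zeta_\Lambda&=\sum_{i\in I_k(\Lambda)}\kappa_i(y)\,(Z_i^-\ot Z_i^+)\,\zeta_\Lambda,
\label{fk}\\
e_{k+1}\,\zeta_\Lambda&=-\sum_{i\in I_k(\Lambda)}\kappa_i(y)\,(Z_i^+\ot Z_i^-)\,\zeta_\Lambda.
\label{ek}
\end{align}
The parameters in \eqref{Fkk} are those of the $k$th layer. In \eqref{fk} and \eqref{ek}
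the first factor acts on layer $k+1$ and the second on layer $k$. The generators $f_1$ and
$e_1$ act by the formulas for $f_2$ and $e_2$, with the parameter $y_1$ of the first layer
replaced by $-y_1$.

The basis is consistent with \eqref{chain}. The vectors with fixed $y^{(l)}$, $l\ge k$,
and $\gamma^{(l)}$, $l>k$, span a $\g_k$-submodule isomorphic to $L(\hat y^{(k)})$.
\end{thm}

\begin{proof}
For $x\in\cR_k$ let $T(x)$ be the span of the vectors $\zeta_\Lambda$ built on the part of
a pattern which starts with $x$. Let $T^0(x)\subset T(x)$ be the subspace obtained by
replacing each $W(a)$ with $\varphi(\cP)$. By Lemma~\ref{lem:phi}, it is stable under our
operators.

\medskip\noindent
{\it Step 1. The relations.} We show that the Chevalley relations, apart from the Serre
relations, hold on $T^0(x)$. We may compute with the operators of Section~\ref{sec:npr}
on $\cP$ and then apply $\varphi$. Suppose that a path of two moves begins and ends with
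adjacent rows, and that a layer blocks its first move. Then the second move raises a sum
from $0$ to $1$. By Lemma~\ref{lem:phi}(ii), $\varphi$ annihilates the product of the two
operators in that layer. Terms of this kind may therefore be added freely.

The eigenvalue \eqref{Fkk} is the number $h$ of \eqref{Slead}, which gives the relations
with the Cartan subalgebra. Operators acting on disjoint pairs of layers commute. The
relations $[e_k,f_{k+1}]=[e_{k+1},f_k]=0$ for $k\ge2$, and $[e_1,f_3]=[e_3,f_1]=0$,
follow from Lemma~\ref{lem:ex}(ii) for the common layer. Further, $f_2=Z_1^-$ and
$e_1=-Z_1^+$, acting on the second layer. They commute by Lemma~\ref{lem:ex}(i) with
$u=w+1$. The same argument applies to $f_1$ and $e_2$.

It remains to compute $[e_{k+1},f_{k+1}]$; the calculation also covers $[e_1,f_1]$.
Consider a path $y\to y+\delta_i\to y+\delta_i+\delta_j$ with nodes $w=w_i$ and $w'$. Let
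$\Pi$ be the product of the operators $Z^-$ along it in both layers. By
Lemma~\ref{lem:ex}(i), its contribution to the commutator is
\begin{equation}\label{path}
\kappa_i(y)\,\kappa_j(y+\delta_i)\Bigl(1-\frac1{w'-w}\Bigr)\,\Pi\,
\bigl(X(w)\ot X(w')-X(w')\ot X(w)\bigr).
\end{equation}
For $j=i$ this is zero, since $w'=w+1$.

Let $j\ne\pm i$, and let the final row be allowed in the pattern. Suppose first that both
intermediate rows have distinct squares. By Proposition~\ref{prop:rows}(i), (iii), we may
include both paths. The scalar in \eqref{path} equals
\[
\kappa_i(y)\,\kappa_j(y)\,\frac{y_i+y_j}{y_i+y_j+1}.
\]
It is symmetric in $i,j$, so the two contributions cancel. Suppose instead that
$y+\delta_i$ has two equal squares. Then $y_j=y_i+1$, and both layers block the move $i$.
Only the path through $y+\delta_j$ can occur. Each of its two terms in \eqref{path}
contains, in one of the layers, the operator $Z^-Z^-X(w_i)=Z_j^-Z_i^+$. This operator is
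annihilated by $\varphi$.

Finally let $j=-i$. Then $w'=-w$ and $\Pi=B(w)\ot B(w)$. We have
\[
\prod_{l>0,\ l\ne|i|}(y_i^2-y_l^2)\bigl((y_i+1)^2-y_l^2\bigr)=\prod_{l\ne\pm i}(w_i^2-w_l^2),
\qquad 2w_i-1=w_i^2-w_{-i}^2.
\]
Hence \eqref{path} is the residue, in the variable $u^2$, at $u^2=w_i^2$ of
\begin{equation}\label{res}
\frac{\rho_k(u)\,G(u)}{\prod_l(u^2-w_l^2)},\qquad
G(u)=\frac{S(-u)\ot S(u)-S(u)\ot S(-u)}{2u},
\end{equation}
where $l$ runs over the indices of both signs. If $y_i=0$, then by continuity the terms
$i$ and $-i$ together give the residue at their common pole.

After $\varphi$ is applied, the indices outside $I_k(\Lambda)$ contribute nothing. If
$y+\delta_i$ has distinct squares and $\rho_k(w_i)$ is finite, the term is blocked or
contains $\rho_k(w_i)=0$. Otherwise, no index with the same $w_i^2$ lies in
$I_k(\Lambda)$. The pole then has order at most two, unless $y$ has entries $0$ and
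$\pm1$ and $w_i^2=\frac14$, in which case the order is at most three. By
Proposition~\ref{prop:rows}(iii) and Lemma~\ref{lem:phi}(ii), the numerator vanishes to
the same order. In case (B2) the pole of $\rho_k$ may differ from all the $w_l^2$. It is
then cancelled because both layers contain $0$, so that $S(\hf)=0$ in each.

Thus the commutator is the sum of all residues of \eqref{res}. By \eqref{Slead}, the
polynomial $G(u)$ has degree at most $2r_k+2r_{k+1}$, and its coefficient in that degree
is $F_{k+1,k+1}-F_{kk}$. The degree condition in Proposition~\ref{prop:rows}(i) gives
$[e_{k+1},f_{k+1}]=F_{k+1,k+1}-F_{kk}$.

\medskip\noindent
{\it Step 2. Identification of the module.} We prove by induction on $k$ that
$T(x)=T^0(x)\simeq L(\hat x)$ for all $x\in\cR_k$. This is trivial for $k=1$. By the
induction hypothesis, over $\g_{k-1}$ we have
\[
T(x)=\bigoplus_yW\bigl(a(x,y)\bigr)\ot L(\hat y),
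\]
summed over the rows $y$ adjacent to $x$, and the $L(\hat y)$ are pairwise non-isomorphic.
By Proposition~\ref{prop:rows}(iv), the $F_{kk}$-eigenvalue on level $N$ of a summand is
\[
\hat x_k-k+1-\sum_{i=1}^{k-1}|\hat x_i-\hat y_i|-2N.
\]
So all weight spaces are finite-dimensional, and the summand with $\hat y=\hat x'$ contains
a highest vector of weight $\hat x$. This vector lies in $T^0(x)$. The irreducible quotient
of the submodule it generates is $L(\hat x)$, because an irreducible highest weight module
is determined by the relations of Step~1. In particular, $L(\hat x)$ is completely
reducible over $\g_{k-1}$.

We claim that for every adjacent $y$ the space $L(\hat x)^+_{\hat y}$ contains a nonzero
vector with $N=0$. Given this, Lemma~\ref{lem:bound} shows that the character of
$L(\hat x)$ is at least that of $T(x)$. Hence $L(\hat x)=T^0(x)=T(x)$.

Suppose first that the layer is \eqref{par} for $(\hat x,y)$. Return from $y$ to $\hat x'$
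by inward moves, using \eqref{raise}. If a factor $a_i+a_l$ vanished, we would have
$\hat x_i+\hat x_l\in\ZZ_{>0}$, so this sum would be distinguished. But distinguished sums
are positive at $y$ and do not decrease under inward moves. Therefore $\xi_y\ne0$.

In the remaining layers of (B2) and (B3) we use induction on the distance from $y$ to the
row of Proposition~\ref{prop:rows}(iv). Move one entry of $y$ one step towards that row.
This is an inward move, and it gives a row $y^-$ adjacent to $x$. Let $y^*\in\cR_{k-2}$ be
the row with $\hat y^*=\hat y'$. By \eqref{adj}, it is adjacent to both $y$ and $y^-$.
Moreover, the move $y^-\to y$ is inward in the lower layer. Indeed, it either takes an
entry towards the matching entry of $y^*$, or raises the last entry of $\hat y^-$.

On vectors of level $0$, the operator $Z^-$ of an outward move is nonzero. So is the
operator $Z^+$ of a regular inward move, since $Z^+1=\prod(\alpha+\alpha')$. Take a basis
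vector with rows $x,y^-,y^*$ and level $0$ in both layers. Then $f_k$ maps it to a vector
with a nonzero component of the same form at $y$, and $e_k$ maps this component to a vector
with a nonzero component at $y^-$. Every submodule is the sum of its $\g_{k-1}$-isotypic
components. So if $\zeta^0\ot L(\hat y^-)$ survives in the subquotient $L(\hat x)$, then
so does $\zeta^0\ot L(\hat y)$. This proves the claim and the theorem.
\end{proof}

\noindent
{\it Remark.} If $L(x)$ is finite-dimensional, only rule (1) of case (A) occurs. After a
change of signs and shifts, our patterns are then the $D$-type patterns of \cite{MD}, with
$\gamma^{(k)}$ as the primed rows.

\medskip\noindent
{\it Example.} Let $x=(0,1,1)$, which gives the scalar singleton of $\so(4,2)$. The adjacent
rows are $(0,m)$ with $m\ge1$. By rule (2), the top layer has the one-point strings
$\{\hf\}$ and $\{-\hf\}$. A pattern is therefore a triple $(m,c,\gamma)$ with $c\in\ZZ$,
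$\gamma\in\hf+\ZZ$ and $|c|<\gamma<m$. We obtain $F_{33}\zeta_{m,c,\gamma}=-m\,\zeta_{m,c,\gamma}$ and
\begin{align*}
f_3\,\zeta_{m,c,\gamma}&=m^{-2}(\gamma+\hf)(\gamma+\hf-|c|)\,\zeta_{m+1,c,\gamma+1},\\
e_3\,\zeta_{m,c,\gamma}&=-(m-1)^2\,\zeta_{m-1,c,\gamma-1}.
\end{align*}

\section{Complete reducibility}\label{sec:conv}

A module with a basis consistent with \eqref{chain} is completely reducible over each
$\g_k$. We show that this forces condition (A), except for special weights.

\begin{thm}\label{thm:conv}
Suppose that $L(x)$ is completely reducible over every $\g_k$ and that $x'$ is not dominant.
Let $k$ be minimal such that $(x_1,\dots,x_k)$ is not dominant. Then $(x_k,\dots,x_n)$ is
increasing and $x_n\in\frac12\ZZ$.

Consequently, if $x_n\notin\frac12\ZZ$ or $x_n-x_{n-1}\notin\ZZ_{>0}$, then $L(x)$ has a
basis consistent with \eqref{chain} if and only if $x'$ is dominant.
\end{thm}

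\begin{proof}
Let $y\in\C^k$ be dominant. For generic $c$ the module $L(y,c)$ is parabolically induced
from $L(y)$, and so it contains $\C^{2k}\ot L(y)$. By Theorem~\ref{thm:main}, this tensor
product is a sum of modules with dominant highest weights. The same then holds for
$E\ot L(y)$, where $E$ is any finite-dimensional $\g_k$-submodule of $\U(\g_n)$. Since
$L(x)$ is generated by any of its $\g_k$-constituents, and one of them is not dominant,
none of them is dominant.

If $(x_k,\dots,x_n)$ is not increasing, then $\xi$ generates an infinite-dimensional
irreducible module over the subalgebra $\gl(n-k+1)$ with indices $k,\dots,n$. Hence
$F_{kn}^d\,\xi\ne0$ for all $d$. These are $\g_k$-highest vectors of weights
$(x_1,\dots,x_{k-1},x_k+d)$, which are dominant for large $d$. This is a contradiction.

Now suppose that $x_n\notin\frac12\ZZ$. Passing to $\U(\g_{k+1})\xi$, we may assume that
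$n=k+1$. Put $u=x_{n-1}$ and
\[
\Sigma=\{x_i\mid 0<|i|\le n-2\}\cap(u+\ZZ).
\]
Since $x'$ is not dominant, $\Sigma$ has an element $\ge u$; let $x_i=q$ be the least one.
Let $\ell\ge0$ be maximal such that $u-1,\dots,u-\ell\in\Sigma$, and put $d=q-u+\ell+1$.
Let $\chi$ be the central character of $\g_{n-1}$ obtained from $x'$ by replacing $q$ with
$u-\ell-1$.

Add a small $t\ne0$ to $x_{n-1}$ and $x_n$. The new weight $x(t)$ satisfies (A). Consider
the constituents of $L(x(t))$ in depth $d$, that is, with $F_{nn}$-weight $d$ less than the
highest one, whose central character tends to $\chi$. Represent their coordinates from the
cosets $\pm u+\ZZ$ by elements of $u+\ZZ$, up to the shift by $t$. The sum of these elements
must drop by $d$. So all steps go down, and each step $c\to c-1$ with $u-\ell\le c\le q$
is made exactly once. By adjacency, an element of $\Sigma$ cannot reach the initial position
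of another one. This leaves exactly two constituents:
\begin{itemize}
\item $y^{\rm I}$, where $q$ goes to $u$ and $u+t$ goes to $u+t-\ell-1$;
\item $y^{\rm II}$, where the last step is made instead by the other coordinate which is
at $u-\ell$.
\end{itemize}
Let $\Omega$ be the Casimir element acting on $L(y)$ by $\sum_{l>0}y_l^2$. Then
$\Omega(y^{\rm I})-\Omega(y^{\rm II})=-2t$.

The vector $\eta=F_{-n+1,n}^{\ell+1}F_{-i,n}^{q-u}\,\xi$ has weight $y^{\rm I}$, and
\[
p\eta=(pF_{-n+1,n})^{\ell+1}(pF_{-i,n})^{q-u}\,\xi.
\]
To see this, work in the Verma module modulo the image of $\mathfrak n$. At the step where
$F_{jn}$ is applied, each correction term contains some $F_{ln}$ with $l<j$. But the
relevant weight space is spanned by one monomial, which has no such factor.

By \eqref{raise}, an outward step $pF_{jn}$ from $y$ multiplies the square norm for the
contravariant form by
\[
\pm\prod_{l\ne-j}(a_l-y_j-1)\Big/\prod_{j<l<n,\ l\ne-j}(y_l-y_j)
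\prod_{-n<l<j,\ l\ne-j}(y_l-y_j-1).
\]
For $j=-i$ the last product cancels against the numerator, and the remaining factors are
nonzero at $t=0$. For the $\ell+1$ steps with $j=-n+1$, exactly $\ell$ factors of the
numerators and $\ell+1$ factors of the denominators vanish at $t=0$, each to first order.
So $\langle p\eta,p\eta\rangle$ has a simple pole at $t=0$.

Only finitely many weights $y(t)$ can be highest weights in depth $d$. For each of them whose
limiting central character is not $\chi$, choose a central element of $\U(\g_{n-1})$
separating that character from $\chi$, and subtract its value at $y(t)$. Let $K(t)$ be the
product of these differences. For $t\ne0$,
\[
\bigl\langle\eta,\ K(t)\bigl(\Omega-\Omega(y^{\rm II})\bigr)\eta\bigr\rangle
=-2t\,K(t)(y^{\rm I})\,\langle p\eta,p\eta\rangle.
\]
The left side is a polynomial in $t$, and the right side has a nonzero limit at $t=0$. But at
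$t=0$ the element $K(0)(\Omega-\chi(\Omega))$ annihilates every irreducible
$\g_{n-1}$-submodule of $L(x)$ in depth $d$. This contradicts complete reducibility.
\end{proof}

\noindent
{\it Remark.} Theorem~\ref{thm:main} does not cover all completely reducible modules among
the weights left open by Theorem~\ref{thm:conv}. For instance, $x=(-2,0,2)$ satisfies neither
(A) nor (B). All eigenvalues of $F_{11}+F_{22}$ on $L(x)$ are negative integers, and
$e_2,f_2$ act locally nilpotently. So $L(x)$ is completely reducible over
$\g_2\simeq\mathfrak{sl}(2)\oplus\mathfrak{sl}(2)$. We have not determined all such
non-unitary weights.

\begin{thebibliography}{99}

\bibitem{D} J. Disch, {\it Generic Gelfand--Tsetlin modules of quantized and classical
orthogonal algebras}, arXiv:2202.13488.

\bibitem{EHW} T. Enright, R. Howe and N. Wallach, {\it A classification of unitary highest
weight modules}, in: Representation Theory of Reductive Groups, Progr. Math. {\bf 40},
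Birkh\"auser, 1983, 97--143.

\bibitem{FGRZ} V. Futorny, D. Grantcharov, L. E. Ramirez and P. Zadunaisky, {\it Explicit
realization of bounded modules for symplectic Lie algebras: spinor versus oscillator},
arXiv:2406.15929.

\bibitem{FRZ} V. Futorny, L. E. Ramirez and J. Zhang, {\it Combinatorial construction of
Gelfand--Tsetlin modules for $\gl_n$}, Adv. Math. {\bf 343} (2019), 681--711.

\bibitem{GG} I. M. Gelfand and M. I. Graev, {\it Finite-dimensional irreducible representations
of the unitary and the full linear groups, and related special functions}, Izv. Akad. Nauk SSSR
Ser. Mat. {\bf 29} (1965), 1329--1356.

\bibitem{GT1} I. M. Gelfand and M. L. Tsetlin, {\it Finite-dimensional representations of the
group of unimodular matrices}, Dokl. Akad. Nauk SSSR {\bf 71} (1950), 825--828.

\bibitem{GT2} I. M. Gelfand and M. L. Tsetlin, {\it Finite-dimensional representations of groups
of orthogonal matrices}, Dokl. Akad. Nauk SSSR {\bf 71} (1950), 1017--1020.

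\bibitem{J} H. P. Jakobsen, {\it Hermitian symmetric spaces and their unitary highest weight
modules}, J. Funct. Anal. {\bf 52} (1983), 385--412.

\bibitem{Maz} V. Mazorchuk, {\it On Gelfand--Zetlin modules over orthogonal Lie algebras},
Algebra Colloq. {\bf 8} (2001), 345--360.

\bibitem{Mu} A. I. Molev, {\it The Gelfand--Tsetlin basis for irreducible unitarizable highest
weight representations of $u(p,q)$}, Funct. Anal. Appl. {\bf 23} (1989), 236--238.

\bibitem{MY} A. I. Molev, {\it Finite-dimensional irreducible representations of twisted
Yangians}, J. Math. Phys. {\bf 39} (1998), 5559--5600. We use the numbering of
arXiv:q-alg/9711022.

\bibitem{MC} A. I. Molev, {\it A basis for representations of symplectic Lie algebras},
Comm. Math. Phys. {\bf 201} (1999), 591--618.

\bibitem{MD} A. I. Molev, {\it A weight basis for representations of even orthogonal Lie
algebras}, Adv. Stud. Pure Math. {\bf 28} (2000); arXiv:math/9902060.

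\bibitem{MB} A. I. Molev, {\it Weight bases of Gelfand--Tsetlin type for representations of
classical Lie algebras}, J. Phys. A {\bf 33} (2000); arXiv:math/9909034.

\bibitem{Mbook} A. I. Molev, {\it Yangians and Classical Lie Algebras}, Math. Surveys Monogr.
{\bf 143}, Amer. Math. Soc., 2007.

\bibitem{PPST} P. Pand\v zi\'c, A. Prli\'c, V. Sou\v cek and V. Tu\v cek, {\it On the
classification of unitary highest weight modules}, arXiv:2305.15892.

\bibitem{S} E. K. Sklyanin, {\it Boundary conditions for integrable quantum systems},
J. Phys. A {\bf 21} (1988), 2375--2389.

\end{thebibliography}

\end{document}
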